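\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\def\Gb{\overline{G}}
\def\Hb{\overline{H}}
\def\Lat{\mathcal{L}}
\def\Fraisse{Fra\"\i ss\'e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Finite big Ramsey degrees imply\\ Roelcke precompactness and distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every \Fraisse{} structure with finite big Ramsey degrees has a Roelcke precompact automorphism group, and that its imaginaries form a distributive lattice under algebraic dependence. If the structure has finitely many orbits of vertices, it is therefore $\omega$-categorical. Among stable \Fraisse{} structures with finitely many orbits of vertices, those with finite big Ramsey degrees are exactly those interpretable in the order of the rationals.
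\end{abstract}

\section{Introduction}

By a \emph{\Fraisse{} structure} we mean a countably infinite, locally finite structure $\str K$ in a countable language in which each isomorphism of finite substructures is the restriction of an automorphism. For a finite substructure $\str A$, let $\binom{\str K}{\str A}$ consist of the embeddings $\str A\to\str K$. The \emph{big Ramsey degree} of $\str A$ is the smallest $t\in\mathbb N\cup\{\infty\}$ such that each finite colouring of $\binom{\str K}{\str A}$ has at most $t$ values on $\binom{e(\str K)}{\str A}$ for some embedding $e\colon\str K\to\str K$. If this number is finite for all $\str A$, then $\str K$ has \emph{finite big Ramsey degrees}.

Determining which structures have this property is a basic problem of the area~\cite{KPT,DobrinenICM,HK}. Examples include the order of the rationals (Laver and Devlin~\cite{Devlin,Todorcevic}), the Rado graph~\cite{LSV}, the limits of finitely constrained binary free amalgamation classes~\cite{Exact}, and unrestricted structures with finitely many relations of each arity greater than one~\cite{Languages}. For the generic partial order, finiteness is due to Hubi\v cka~\cite{Hubicka}, and the exact degrees were found by Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker~\cite{Poset}.

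Negative results have mostly been obtained one family at a time. Infinite degrees occur in unbounded Urysohn spaces~\cite{DLPS}, ultrametric Urysohn spaces with infinitely many distances~\cite{NVT}, vector spaces~\cite{LNPS}, pseudotrees and $C$-relations~\cite{CEW}, the atomless Boolean algebra~\cite{Boolean}, generic hypergraphs with infinitely many edge labels~\cite{HKTZ}, and Hall's universal group~\cite{MT}. We give two conditions that are necessary in every \Fraisse{} structure. Each of the structures just listed violates one of them.

The group $\Aut(\str K)$ is \emph{Roelcke precompact} if it has finitely many orbits on $\binom{\str K}{\str A}\times\binom{\str K}{\str B}$ for all finite substructures $\str A$ and $\str B$. In other words, two finite substructures have only finitely many relative positions.

\begin{theorem}\label{thm:rp}
If a \Fraisse{} structure $\str K$ has finite big Ramsey degrees, then $\Aut(\str K)$ is Roelcke precompact. In particular, if $\str K$ also has finitely many orbits of vertices, then it is $\omega$-categorical.
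\end{theorem}

Thus Roelcke precompactness, an additional hypothesis in part of Zucker's theory of big Ramsey structures~\cite[Section~7.2]{Zucker}, holds automatically.

An \emph{imaginary} of $\str K$ is a class of an $\Aut(\str K)$-invariant equivalence relation on finite tuples. Write $y\le x$ if the imaginary $y$ is \emph{algebraic} over the imaginary $x$, that is, if its orbit under the stabiliser of $x$ is finite. Identifying imaginaries that are algebraic over each other gives a partial order $\Lat(\str K)$.

\begin{theorem}\label{thm:dist}
If a \Fraisse{} structure $\str K$ has finite big Ramsey degrees, then $\Lat(\str K)$ is a distributive lattice in which every element has finitely many predecessors.
\end{theorem}

To see what this means, call the join-irreducible elements below a vertex its \emph{coordinates}. In an equivalence relation with infinitely many infinite classes, for instance, these are the vertex and its class. By Theorem~\ref{thm:dist}, a vertex has finitely many coordinates, and everything algebraic over a tuple is interalgebraic with a set of coordinates of its individual vertices. This excludes the sum of two vectors and the branching point of two leaves.

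Neither theorem has a counterpart for small Ramsey degrees, since finite ordered rational metric spaces and naturally ordered finite Boolean algebras form Ramsey classes (see~\cite{KPT}). The two conditions are not sufficient in general. They hold in limits of free amalgamation classes in finite relational languages, which have trivial algebraic closure and weakly eliminate imaginaries~\cite{Conant}, and Sauer~\cite{Sauer} and Hu~\cite{Hu} found such limits with infinite degrees. For stable structures, however, they give a complete classification.

\begin{theorem}\label{thm:stable}
Let $\str K$ be a \Fraisse{} structure with finitely many orbits of vertices and with a stable theory. Then $\str K$ has finite big Ramsey degrees if and only if it is interpretable in $(\mathbb Q,<)$.
\end{theorem}

All our colourings come from one principle (Lemma~\ref{lem:persistent}), an abstract form of the colouring of an unbounded metric space by annuli~\cite{DLPS}. Twice we apply it to an oscillation count, a device of Todorcevic (see~\cite{Todorcevic}) that was used for big Ramsey degrees in~\cite{CEW,Boolean}. The rank in Section~\ref{sec:rank} is a version of thorn rank, and Lemma~\ref{lem:base} constructs what model theorists call weak canonical bases (see~\cite{Onshuus,Adler} for background). We prove what we need about both.

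\section{Persistent functions}

Let $G$ be a closed group of permutations of a countable set $\Omega$, and let $\Gb$ be its closure in $\Omega^\Omega$. If $G=\Aut(\str K)$, then $\Gb$ is the monoid of embeddings $\str K\to\str K$.

From now on, an \emph{imaginary} is an element $x$ of a $G$-set whose stabiliser $G_x$ is open. This means that $G_x$ contains the pointwise stabiliser of a finite subset of $\Omega$, called a \emph{support} of $x$. Up to isomorphism of orbits, this agrees with the earlier definition. Finite tuples and finite sets of imaginaries are again imaginaries. The orbit $Gx$ is the \emph{type} of $x$, and such orbits are also called \emph{sorts}. The elements of $Gx$ are the \emph{conjugates} of $x$, and those of $G_ax$ are its conjugates \emph{over} $a$.

For $e\in\Gb$, put $ex=gx$, where $g\in G$ agrees with $e$ on a support of $x$. This does not depend on the choices. On every finite set of imaginaries, $e$ agrees with an element of $G$. In particular, $e$ is injective and preserves types.

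We say that $G$ \emph{has finite degrees} if for every sort $X$ there is $t\in\omega$ such that each finite colouring of $X$ has at most $t$ values on $eX$ for some $e\in\Gb$. The least such $t$ is the \emph{degree} of $X$.

\begin{observation}\label{obs:basic}
A \Fraisse{} structure has finite big Ramsey degrees if and only if its automorphism group has finite degrees. If $G$ has finite degrees, then every finite union of sorts has finite degree, and every open subgroup of $G$ has finite degrees.
\end{observation}
\begin{proof}
Each $\binom{\str K}{\str A}$ is a sort, and each sort is an equivariant image of one of these. Finite unions are handled one sort at a time, by composing elements of $\Gb$.

Let $V\le H\le G$ be open subgroups and let $\chi$ be a finite colouring of $H/V$. This set is the fibre of $\pi\colon G/V\to G/H$ over the point $c=H$. For every $c'\in G/H$ choose $g_{c'}\in G$ with $g_{c'}c=c'$, and colour $x\in G/V$ by $\chi(g_{\pi x}^{-1}x)$. Suppose that this colouring has at most $t$ values on $e(G/V)$. Then $e'=g_{ec}^{-1}e$ fixes $c$, so $e'\in\Hb$, and $\chi$ has at most $t$ values on $e'(H/V)$.
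\end{proof}

\begin{definition}
Let $X$ be a finite union of sorts. A function $\delta\colon X\to\omega$ is \emph{persistent} if there is a countable family $\mathcal H$ of functions $\omega\to\omega$ with the following property. For every $e\in\Gb$ there is $h\in\mathcal H$ such that, for all sufficiently large $N$, some $x\in X$ satisfies
\[
N<\delta(ex)\le h(N).
\]
\end{definition}

\begin{lemma}\label{lem:persistent}
If $G$ has finite degrees, then there is no persistent function.
\end{lemma}
\begin{proof}
Suppose that $\delta$ is persistent. Choose $h^*$ which eventually dominates every member of $\mathcal H$ and satisfies $h^*(N)>N$. Put $N_0=0$ and $N_{i+1}=h^*(N_i)$. Given $r\ge1$, colour $x$ by $i$ modulo $r$ when $N_i<\delta(x)\le N_{i+1}$, and arbitrarily when $\delta(x)=0$. All $r$ colours appear on every $eX$. As $r$ is arbitrary, the degree of $X$ is infinite.
\end{proof}

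In Sections~\ref{sec:rp}--\ref{sec:dist} we assume that $G$ has finite degrees.

\section{Roelcke precompactness}\label{sec:rp}

For every pair of sorts $Z,X$, number the orbits of $G$ on $Z\times X$ by distinct natural numbers. Let $\iota(z,x)$ be the number of the orbit of $(z,x)$. Our aim is to show that $\iota$ is bounded on each $Z\times X$. All graphs below are undirected.

\begin{lemma}\label{lem:connected}
For every sort $X$ there is $n$ such that the pairs with $\iota(x,x')\le n$ form a connected graph on $X$.
\end{lemma}
\begin{proof}
Let $d(x,x')$ be the least $n$ for which $x$ and $x'$ lie in the same component. The function $d$ is $G$-invariant and satisfies the ultrametric inequality. Fix $x_0\in X$ and put $\delta(x)=d(x_0,x)$. If $e\in\Gb$ and $\delta(x)>d(x_0,ex_0)$, then $\delta(ex)=d(ex_0,ex)=\delta(x)$. If $\delta$ were unbounded, it would therefore be persistent, with $h(N)$ the least value of $\delta$ above $N$.
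\end{proof}

\begin{lemma}\label{lem:chromatic}
Let $X$ be a sort, $z$ an imaginary and $n\in\omega$. The pairs $x,x'\in X$ with $\iota(x,x')\le n$ and $\iota(z,x)\ne\iota(z,x')$ form a graph of finite chromatic number.
\end{lemma}
\begin{proof}
List the sort of $z$ as $z_0,z_1,\dots$, allowing repetitions, and put
\[
w_\ell(x)=\bigl(\min\{\iota(z_i,x),\ell\}\bigr)_{i<\ell}.
\]
The function $w_\ell$ has at most $(\ell+1)^\ell$ values and is determined by $w_{\ell+1}$. For a pair with $\iota(x,x')\le n$, let $\delta(x,x')$ be the least $\ell$ with $w_\ell(x)\neq w_\ell(x')$, or $0$ if there is none.

Suppose that the chromatic number is infinite. By compactness, for each $N$ some finite set $C_N\subseteq X$ induces a subgraph of chromatic number greater than $(N+1)^N$. Choose $h(N)$ greater than $N$ and than all $\iota(z,x)$ with $x\in C_N$. Let $e\in\Gb$, say $ez=z_i$, and let $N\ge i$. Some edge $xx'$ in $C_N$ has $w_N(ex)=w_N(ex')$, while $w_{h(N)}(ex)$ and $w_{h(N)}(ex')$ differ in coordinate $i$. Thus $N<\delta(ex,ex')\le h(N)$, and $\delta$ is persistent.
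\end{proof}

The next lemma gives a bound that is independent of the size of a finite set.

\begin{lemma}\label{lem:thick}
For all sorts $X,Z$ there is $n$ such that for every finite $C\subseteq X$ some $z\in Z$ satisfies $\iota(z,x)\le n$ for all $x\in C$.
\end{lemma}
\begin{proof}
Let $s\ge 1$ be the largest number for which there are a finite colouring $\kappa$ of $X$ and a finite set $B_0\subseteq X$ such that $\kappa$ has at least $s$ values on every conjugate of $B_0$. It exists because all such numbers are bounded by the degree of $X$. Fix $\kappa$ and $B_0$. By the maximality of $s$ and compactness, for every finite $B\subseteq X$ and $r\geq 1$ there is a finite set $C(B,r)\subseteq X$, each $r$-colouring of which has at most $s$ values on some conjugate of $B$ contained in $C(B,r)$.

Apply Lemma~\ref{lem:connected} to the sort of $B_0$. The resulting graph has finitely many types of edges. Hence there is a finite set $B_1$ with $B_0\subseteq B_1\subseteq X$ such that any two adjacent conjugates of $B_0$ are contained in a common conjugate of $B_1$.

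List $Z$ as $z_0,z_1,\dots$. Call a subset of $X$ \emph{flat at $z$} if on this subset $\iota(z,x)$ depends only on $\kappa(x)$. For a conjugate $D$ of $B_1$, let $\ell(D)$ be the least $i$ such that $D$ is not flat at $z_i$, or $\omega$ if there is none. Put
\[
\delta(D)=\min_{i<\ell(D)}\ \max_{x\in D}\ \iota(z_i,x),
\]
with $\delta(D)=0$ if $\ell(D)=0$. Assuming that the lemma fails, we show that $\delta$ is persistent.

Given $N\ge1$, choose a finite $F\subseteq X$ with $\max_{x\in F}\iota(z,x)>N$ for all $z\in Z$. Every conjugate of $F$ has the same property. By connectivity, there are conjugates $D_1,\dots,D_m$ of $B_1$ whose union $B$ contains $F$ and such that each $D_k\cap D_{k+1}$ contains a conjugate of $B_0$. Put $C=C(B,N)$ and $h(N)=\max_{x\in C}\iota(z_0,x)$.

Let $e\in\Gb$, say $ez_0=z_j$. By Lemma~\ref{lem:chromatic}, there is a finite colouring $\chi$ refining $\kappa$ with the following property: if $x$ and $x'$ lie in a common conjugate of $B_1$ and $\chi(x)=\chi(x')$, then $\iota(z_i,x)=\iota(z_i,x')$ for all $i\le j$. Let $N$ be at least the number of colours of $\chi$. There is $g\in G$ such that $gB\subseteq C$ and $\chi$ has at most $s$ values on $egB$. Then $\chi$ and $\kappa$ induce the same partition of $egB$, and every conjugate of $B_0$ inside $egB$ meets all its classes. In particular, each $egD_k$ is flat at $z_0,\dots,z_j$.

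Among the sets $egD_k$, choose $D$ with $\ell(D)$ least. Since $\ell(D)>j$ and $D\subseteq eC$, we have $\delta(D)\le h(N)$. If $i<\ell(D)$, then every $egD_k$ is flat at $z_i$, and consecutive ones share points of all $s$ colours. Hence $egB$ is flat at $z_i$, so $\iota(z_i,\cdot)$ has the same values on $D$ as on $egB$. As $egF\subseteq egB$, one of these values exceeds $N$. Therefore $\delta(D)>N$.
\end{proof}

For an imaginary $z$ of sort $Z$ and $n\in\omega$, let $E(z,n)$ be the set of all $e\in\Gb$ such that for every finite $C\subseteq Z$ there is $g\in G$ with $\iota(z,egx)\le n$ for all $x\in C$.

\begin{lemma}\label{lem:cover}
For every imaginary $z$ we have $\Gb=\bigcup_nE(z,n)$.
\end{lemma}
\begin{proof}
Let $t$ be the degree of the sort $Z$ of $z$. Choose finite subsets $B_0\subseteq\dots\subseteq B_t$ of $Z$, with $|B_0|=1$, so that the following holds for $i<t$. For each conjugate $B$ of $B_i$ and each finite $C\subseteq Z$, there is $g\in G$ such that every set $B\cup\{gx\}$ with $x\in C$ is contained in a conjugate of $B_{i+1}$. To obtain $B_{i+1}$, apply Lemma~\ref{lem:thick} to $Z$ and the sort of $B_i$, and add to $B_i$ one point $x$ for each value of $\iota(B_i,x)$ up to the resulting bound.

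Let $e\in\Gb$. Let $\chi$ be a finite proper colouring of the graph on $Z$ given by Lemma~\ref{lem:chromatic} for $z$ and the maximum of $\iota$ on $B_t\times B_t$. Choose $f\in\Gb$ such that $\chi$ has at most $t$ values on $efZ$. Then $\varphi(x)=\iota(z,efx)$ has at most $t$ values on every conjugate of $B_t$.

Let $s_i$ be the largest number of values of $\varphi$ on a conjugate of $B_i$. Since $1=s_0\le\dots\le s_t\le t$, we have $s_i=s_{i+1}$ for some $i$. Fix a conjugate $B$ of $B_i$ with $|\varphi(B)|=s_i$. For each finite $C\subseteq Z$, the element $g$ from the first paragraph satisfies $\varphi(gC)\subseteq\varphi(B)$. As $fg$ agrees on $C$ with an element of $G$, we get $e\in E(z,\max\varphi(B))$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For every imaginary $z$, every $n\in\omega$ and every sort $X$, there is $m$ such that for each $e\in E(z,n)$ some $x\in X$ satisfies $\iota(z,ex)\le m$.
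\end{lemma}
\begin{proof}
Suppose not, and fix $x\in X$. We construct conjugates $z_0,z_1,\dots$ of $z$ such that $\iota(z_j,z_i)\le n$ and $\iota(z_j,x)>\iota(z_i,x)$ whenever $i<j$. They form an infinite clique, contradicting Lemma~\ref{lem:chromatic} for the sort of $z$ and the imaginary $x$.

Given $C=\{z_i:i<j\}$, choose $e\in E(z,n)$ such that all values of $\iota(z,\cdot)$ on $eX$ exceed all $\iota(z_i,x)$ with $i<j$. Take $g$ for $C$ as in the definition of $E(z,n)$, and let $g'\in G$ agree with $eg$ on $C\cup\{x\}$. Then $z_j=g'^{-1}z$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rp}]
Any two sorts are equivariant images of a single sort, so it suffices to bound $\iota$ on $X\times X$ for every sort $X$. Suppose that it is unbounded there, and fix $z\in X$.

We first find $y,x_0,x_1,\ldots\in X$ such that $G_zy$ is infinite, all pairs $(y,x_N)$ have the same type $\tau$, and $\iota(z,x_N)>N$. Let $n_0$ be given by Lemma~\ref{lem:thick} with $Z=X$. There are only finitely many $y\in X$ with $\iota(y,z)\le n_0$ and $G_zy$ finite. Let $C\subseteq X$ be a finite set containing $z$ and, for each such $y$, a point $x$ with $\iota(y,x)>n_0$. For every $N$, choose $x_N$ with $\iota(z,x_N)>N$, and then $y_N$ with $\iota(y_N,\cdot)\le n_0$ on $C\cup\{x_N\}$. Each orbit $G_zy_N$ is infinite. Pass to a subsequence on which the types of $(y_N,z)$ and $(y_N,x_N)$ are constant, and conjugate the pairs $(y_N,x_N)$ over $z$ to make all $y_N$ equal.

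Order $X$ in type $\omega$ by $\preceq$, and define $\delta\colon\tau\to\omega$ by
\[
\delta(y',x)=\max\{\iota(u,x):u\preceq y'\}.
\]
Consider a conjugate $(z',y')$ of $(z,y)$ with $z'\preceq y'$. Fix $g_0\in G$ with $g_0(z,y)=(z',y')$. Let $H$ be the stabiliser of $(z',y')$, put $X_N=Hg_0x_N$, and let $\bar u$ be the tuple of all $u\preceq y'$. By Observation~\ref{obs:basic}, Lemmas~\ref{lem:cover} and~\ref{lem:uniform} apply to $H$ and $\bar u$. For $x\in X_N$, the $H$-type of $(\bar u,x)$ determines $\delta(y',x)$, and $\delta(y',x)\ge\iota(z',x)>N$. We thus obtain functions $h_{z',y',n}$, $n\in\omega$, with the following property. For every $e'\in\Hb$ there is $n$ such that, for every $N$, some $x\in X_N$ satisfies
\[
N<\delta(y',e'x)\le h_{z',y',n}(N).
\]
Altogether there are countably many functions $h_{z',y',n}$.

Now let $e\in\Gb$. Since $G_zy$ is infinite, there is $g\in G_z$ with $ez\preceq egy$. Put $(z',y')=eg(z,y)$, with $g_0$ and $H$ as above. Then $e'=egg_0^{-1}$ belongs to $\Hb$, and $(y',e'x)=e'(y',x)\in e\tau$ for every $x\in X_N$. Hence $\delta$ is persistent, a contradiction.

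It follows that a finite product of sorts is a finite union of sorts. The last assertion of the theorem is then the Ryll-Nardzewski theorem.
\end{proof}

\section{Finite rank}\label{sec:rank}

Recall that $y\le x$ means that $G_xy$ is finite, and let $\Lat$ be the partial order obtained from this preorder. It has a least element $0$, and the join $x\vee y$ is represented by the pair $(x,y)$, which we also write as $xy$.

By Section~\ref{sec:rp}, $G_x$ has finitely many orbits on every sort. Thus each sort contains only finitely many $y\le x$. In particular, $G_x$ has finite index in the stabiliser of the class of $x$, so this class is itself an imaginary, equivalent to $x$. Moreover, each open subgroup is a union of some of the finitely many double cosets of the stabiliser of a finite tuple. Hence $\Lat$ is countable.

\begin{lemma}\label{lem:finite}
Every $x\in\Lat$ has finitely many predecessors. Consequently, $\Lat$ is a lattice.
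\end{lemma}
\begin{proof}
We use Neumann's lemma~\cite{Neumann}: if a group acts without finite orbits, then any finite set can be moved off any other.

Let $Y$ be a finite $G_x$-invariant set of predecessors of $x$, and let $y\in Y$. Only finitely many conjugates of members of $Y$ lie below $x$. Hence there is $g\in G_y$ with $gy'\not\le x$ for all $y'\in Y$ such that $y'\not\le y$. Then $y$ is the greatest member of $Y$ below $g^{-1}x$, so the type of $(x,g^{-1}x)$ determines the orbit $G_xy$. The number of $G_x$-orbits in $Y$ is therefore at most the number of $G$-orbits on $Gx\times Gx$. Since every predecessor of $x$ has a finite $G_x$-orbit, the lemma follows.
\end{proof}

Fix a cofinal chain $0=a_0\le a_1\le\cdots$ in $\Lat$. The \emph{level} $\lambda(x)$ is the least $\ell$ with $x\le a_\ell$. There are finitely many elements of each level. So if $c\in\Lat$, $c\not\le b$ and $e\in\Gb$, then conjugating $c$ over $b$ makes $\lambda(ec)$ as large as we wish. Put
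\[
S(x,\ell)=\{\lambda(c):c\le x\vee a_\ell\}\setminus\{0,\dots,\ell\}.
\]
If $m\in S(x,\ell)$, then $(x\vee a_\ell)\wedge a_{m-1}<(x\vee a_\ell)\wedge a_m$. Thus $|S(x,\ell)|$ is at most the length of the interval $[a_\ell,a_\ell\vee x]$, where the \emph{length} is the largest number of steps in a strictly increasing chain.

For finite $S,S'\subseteq\omega$, list their symmetric difference in increasing order. Let $\osc(S,S')$ be the number of maximal runs in this list that are contained in one of the two sets.

\begin{lemma}\label{lem:height}
For every sort $X\subseteq\Lat$, the intervals $[b,b\vee x]$ with $b\in\Lat$ and $x\in X$ have bounded length.
\end{lemma}
\begin{proof}
Suppose not. Then $X\neq\{0\}$, so $X$ is infinite. On $X^3$ define
\[
\delta(x,x',u)=\osc\bigl(S(x,\lambda(u)),S(x',\lambda(u))\bigr).
\]
We show that $\delta$ takes the value $2k$ on $(eX)^3$ for all $e\in\Gb$ and $k\ge1$, so that it is persistent.

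Take $x\in X$ and $b=c_0<c_1<\dots<c_k\le b\vee x$. Choose $u\in X$ with $\ell=\lambda(eu)\ge\lambda(eb)$. For $1\le j\le k$, choose $g_{j,0},g_{j,1},\ldots\in G$ which fix $c_0,\dots,c_{j-1}$ and send $c_j$ to distinct elements. For $s\in\omega^k$, put $g_s=g_{1,s_1}\cdots g_{k,s_k}$ and $S_s=S(eg_sx,\ell)$. The sets $S_s$ have bounded size, because the pairs $(eg_sx,a_\ell)$ have finitely many types. The number $\lambda(eg_sc_j)$ depends only on $s_1,\dots,s_j$, tends to infinity with $s_j$, and lies in $S_s$ whenever it exceeds $\ell$.

We extend the definition of $S_r$ to shorter sequences $r$, from the leaves towards the root. By the $\Delta$-system lemma, infinitely many immediate successors $r'$ of $r$ have sets $S_{r'}$ with one and the same pairwise intersection. Keep only these successors, let $S_r$ be this intersection, and call $S_{r'}\setminus S_r$ the \emph{petal} of $r'$. The petals of the successors of $r$ are pairwise disjoint. By the last sentence of the previous paragraph, all but finitely many of them are nonempty.

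Choose $s_1,s'_1,s_2,s'_2,\dots,s_k,s'_k$ in this order, so that each new petal is nonempty and lies above $S_\emptyset$ and all the earlier petals. Then $\delta(eg_sx,eg_{s'}x,eu)=\osc(S_s,S_{s'})=2k$.
\end{proof}

\begin{definition}
A \emph{ladder of length $k$ for $x$ over $a$} is a chain
\[
a\le b_1<c_1\le b_2<c_2\le\dots\le b_k<c_k
\]
in $\Lat$ with $c_i\le b_i\vee x$ for all $i$. The pairs $(b_i,c_i)$ are its \emph{steps}. The \emph{rank} $\rk(x/a)$ is the supremum of the lengths of such ladders, and $\rk(x)=\rk(x/0)$.
\end{definition}

We apply this notation to arbitrary imaginaries through their classes in $\Lat$.

\begin{lemma}\label{lem:finiterank}
All ranks are finite.
\end{lemma}
\begin{proof}
Suppose that the members of a sort $X\subseteq\Lat$ have arbitrarily long ladders. By Lemma~\ref{lem:height}, there is $d$ with $|S(x\vee x',\ell)|\le d$ for all $x,x'\in X$ and $\ell\in\omega$. For $(x,x',u,v,w)\in X^5$, put
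\[
J(\ell)=\max\bigl(\{\ell\}\cup\{m\in S(x\vee x',\ell):m<\lambda(w)\}\bigr).
\]
The function $J$ is non-decreasing. Let $\delta(x,x',u,v,w)$ be the least $n$ with $J^n(\lambda(u))\ge\lambda(v)$, or $0$ if there is none. Fix $e\in\Gb$ and $N$, and put $k=(d+1)^N$. We find a tuple in $(eX)^5$ with $N<\delta\le2k$, which shows that $\delta$ is persistent.

Take $x,x'\in X$, each with a ladder of length $k$. List the steps of the two ladders alternately as $(b^1,c^1),\dots,(b^{2k},c^{2k})$. We arrange that there are levels $\mu_0<\dots<\mu_{2k}$ of elements of $eX$ with
\begin{equation}\label{eq:interleave}
\mu_{i-1}<\lambda(ec^i)<\mu_i\quad(1\le i\le 2k),\qquad
\lambda(eb^{i+1})\le\mu_{i-1}\quad(1\le i<2k).
\end{equation}
For $i=1,\dots,2k$ in turn, first choose $\mu_{i-1}$ sufficiently large. Then conjugate the ladder containing step $i$, together with its element $x$ or $x'$, over all its terms up to $b^i$, so that $\lambda(ec^i)>\mu_{i-1}$. Neither this move nor any later one changes $c^{i-1}$ or $b^{i+1}$. Finally, choose $\mu_{2k}$.

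Put $y=ex\vee ex'$. Define nested intervals $[p_j,q_j]$ for $0\le j\le N$, starting with $[0,2k]$. Divide $[p_j,q_j]$ into $d+1$ intervals of equal length, and let $[p_{j+1},q_{j+1}]$ be one of them such that no element of $S(y,\mu_{p_j})$ lies strictly between $\mu_{p_{j+1}}$ and $\mu_{q_{j+1}}$. Put $q=q_N$, so that $p_N=q-2$.

Consider the tuple consisting of $ex$, $ex'$ and elements of $eX$ of levels $\mu_0$, $\mu_{q-1}$ and $\mu_q$. For its function $J$, \eqref{eq:interleave} gives
\[
J(\mu_{i-1})\ge\lambda(ec^{i+1})>\mu_i\qquad(1\le i<q).
\]
Hence $J^{q-1}(\mu_0)\ge\mu_{q-1}$. On the other hand, $J(\mu_{p_j})\le\mu_{p_{j+1}}$ for $j<N$, so $J^N(\mu_0)\le\mu_{q-2}$. Therefore $N<\delta\le q-1$.
\end{proof}

Clearly, $\rk(x/a)$ depends only on the type of $(x,a)$, vanishes exactly when $x\le a$, and does not increase when $a$ increases.

\begin{lemma}\label{lem:calculus}
Let $x,y,a,b$ be imaginaries.
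\begin{enumerate}[label=(\roman*)]
\item\label{it:ext} \emph{(Extension.)} For every $e\in\Gb$ there is $g\in G_a$ with $\rk(egx/ea\vee b)=\rk(x/a)$.
\item\label{it:add} \emph{(Additivity.)} $\rk(xy/a)=\rk(x/ay)+\rk(y/a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:ext} Take a longest ladder for $x$ over $a$. For $i=1,2,\dots$ in turn, conjugate the ladder and $x$ over $(a,b_1,c_1,\dots,b_i)$ so that $ec_i\not\le eb_i\vee b$. Let $g$ be the composition of these moves. The pairs $(eb_i\vee b,ec_i\vee b)$ are then the steps of a ladder for $egx$ over $ea\vee b$. Conversely, $\rk(egx/ea\vee b)\le\rk(egx/ea)=\rk(x/a)$.

\ref{it:add} Take a longest ladder for $y$ over $a$, and let $c$ be its last term. By~\ref{it:ext}, we may conjugate $x$ over $ay$ so that $\rk(x/cy)=\rk(x/ay)$. Concatenating ladders gives the inequality $\ge$.

For the converse, put $\varphi(b)=\rk(x/by)+\rk(y/b)$. It suffices to show that $\varphi(c)<\varphi(b)$ whenever $b<c\le bxy$. If $c\le by$, then $(b,c)$ is a step for $y$, so the second summand drops. Otherwise $(by,cy)$ is a step for $x$, so the first summand drops.
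\end{proof}

In particular, $\rk(x/a)=\rk(xa)-\rk(a)$. Thus $\rk$ is strictly increasing on $\Lat$, and the inequality $\rk(x/y)\le\rk(x/x\wedge y)$ says that it is submodular:
\begin{equation}\label{eq:submodular}
\rk(x\vee y)+\rk(x\wedge y)\le\rk(x)+\rk(y).
\end{equation}

\section{Distributivity}\label{sec:dist}

We first show that equality holds in~\eqref{eq:submodular}. This requires isolating the part of $y$ that is responsible for the value of $\rk(x/y)$.

\begin{lemma}\label{lem:base}
Let $x,y\in\Lat$ and $d=\rk(x/y)$. There is $c\le y$ with $\rk(x/c)=d$ such that $c\le b$ whenever $\rk(x/b)=\rk(x/bc)=d$.
\end{lemma}
\begin{proof}
Call a nonempty set $S\subseteq Gx$ \emph{definable} if it is $G_a$-invariant for some imaginary $a$. Its \emph{rank} is $\max_{x'\in S}\rk(x'/a)$. If $S$ has rank $d$, call a tuple $\bar w$ from $S$ \emph{generic over $a$} if $\rk(\bar w/a)=d|\bar w|$. The \emph{excess} of a tuple is
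\[
f(\bar w)=\rk(\bar w)-d|\bar w|.
\]
For tuples generic over $a$, it is at most $\rk(a)$. Let $\varepsilon(S)$ be the largest excess of such a tuple. By extension, the rank of $S$ and $\varepsilon(S)$ do not change when $a$ is replaced by $aa'$, so they do not depend on $a$. Also, $\varepsilon$ is monotone on definable sets of rank $d$.

Choose a definable $Q\subseteq G_yx$ of rank $d$ with $\varepsilon=\varepsilon(Q)$ least. Then $\varepsilon(Q')=\varepsilon$ for every definable $Q'\subseteq Q$ of rank $d$. After shrinking $Q$ and conjugating it over $y$, we may assume that $Q=G_qx$, where $q\ge y$ and $\rk(x/q)=d$. Call two conjugates of $Q$ \emph{adjacent} if their intersection has rank $d$, and let $c$ be the connected component of $Q$ in this graph. Since $G_q\subseteq G_c$, it is an imaginary with $c\le q$. In particular, $\rk(x/yc)=d$ and $\rk(x/c)\ge d$.

\smallskip
\emph{We claim that $\rk(x/c)=d$.} Let $m\ge1$. By extension, there are conjugates $(x_i,q_i)$ of $(x,q)$ over $c$, for $1\le i\le m$, with $\rk(\bar x\bar q/c)=m\rk(xq/c)$. Additivity gives
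\[
\rk(\bar x)\ge\rk(\bar x/c)=m\rk(x/c)\qquad\text{and}\qquad\rk(\bar x/\bar q)=md.
\]
Let $\mathcal Q$ be a finite connected subfamily of $c$ containing the sets $G_{q_i}x_i$. Let $a$ be a tuple extending $\bar q$ such that all members of $\mathcal Q$ are $G_a$-invariant. Conjugating $\bar x$ over $\bar q$, we may assume that $\rk(\bar x/a)=md$. For each edge $\{Q',Q''\}$ of $\mathcal Q$ in turn, choose a tuple of excess $\varepsilon$ in $Q'\cap Q''$ which is generic over $a$, $\bar x$ and the tuples chosen before. Let $\bar w$ be the concatenation of $\bar x$ and all these tuples. Each entry of $\bar w$ has rank $d$ over $a$, and $\rk(\bar w/a)=d|\bar w|$.

On subtuples of $\bar w$, the function $f$ is submodular by~\eqref{eq:submodular}. It is also monotone, since $\rk(\bar v/\bar u)\ge\rk(\bar v/\bar ua)=d|\bar v|$ for disjoint subtuples $\bar u,\bar v$. For each $Q'\in\mathcal Q$, the entries of $\bar w$ lying in $Q'$ form a subtuple of excess at most $\varepsilon$. Unite these subtuples one at a time along a spanning tree of $\mathcal Q$. Each new subtuple meets the union of the previous ones in a subtuple of excess at least $\varepsilon$, so the excess of the union remains at most $\varepsilon$. Thus
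\[
m(\rk(x/c)-d)\le f(\bar x)\le f(\bar w)\le\varepsilon.
\]
Since $m$ is arbitrary, the claim follows.

\smallskip
Now suppose that $\rk(x/b)=\rk(x/bc)=d$. We show that $c\le b$; the case $b=y$ then gives $c\le y$. Conjugating $(q,Q)$ over $xc$, we may assume that $\rk(q/xcb)=\rk(q/xc)$. Using the claim and $c\le q$, we obtain
\[
\rk(xq/cb)=d+\rk(q/xc)=\rk(xq/c)=d+\rk(q/c).
\]
Hence $\rk(x/qb)=d=\rk(x/b)$, and additivity gives $\rk(q/xb)=\rk(q/b)$. By extension, there is a conjugate $(q',Q',c')$ of $(q,Q,c)$ over $xb$ with $\rk(q'/xbq)=\rk(q'/b)$. It follows that
\[
\rk(q'/bq)=\rk(q'/b)\qquad\text{and}\qquad\rk(x/bqq')=\rk(x/bq)=d.
\]
As $x\in Q\cap Q'$, the second equality shows that $Q\cap Q'$ has rank $d$. So $c'=c$, and $c$ lies below both $q$ and $q'$. The first equality now gives
\[
\rk(q'/bc)\ge\rk(q'/bq)=\rk(q'/b)=\rk(q'/bc)+\rk(c/b).
\]
Therefore $c\le b$.
\end{proof}

\begin{lemma}\label{lem:modular}
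Equality holds in~\eqref{eq:submodular}. Consequently, $\Lat$ is modular.
\end{lemma}
\begin{proof}
Suppose that $x,y\in\Lat$ form a counterexample with $\rk(x)+\rk(y)$ least. They are incomparable. The element $c\le y$ from Lemma~\ref{lem:base} satisfies
\[
\rk(x/c)=\rk(x/y)<\rk(x/x\wedge y)\le\rk(x/x\wedge c),
\]
so $c=y$ by minimality. The same holds with $x$ and $y$ interchanged.

Consider the bipartite graph on the disjoint union of $Gx$ and $Gy$ whose edges are the conjugates of $(x,y)$. Comparable conjugates in $\Lat$ are equal, as they have equal rank. Lemma~\ref{lem:base} therefore gives the following.
\begin{equation}\label{eq:unique}
\text{If $u,u'$ are neighbours of $v$ and $\rk(v/uu')=\rk(v/u)$, then $u=u'$.}
\end{equation}
Order the vertices in type $\omega$. Put $\delta(v)=0$ if $v$ has no earlier neighbour. Otherwise put $\delta(v)=\delta(u)+1$, where $u$ is the earliest neighbour of $v$.

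Let $e\in\Gb$, let $u$ be a vertex, and let $b$ be the join of all vertices up to and including $eu$. By Lemma~\ref{lem:calculus}\ref{it:ext}, $u$ has a neighbour $v$ with $\rk(ev/b)=\rk(v/u)>0$. Then $ev$ comes after $eu$, and by~\eqref{eq:unique} its earliest neighbour is $eu$. So $\delta(ev)=\delta(eu)+1$. Hence $\delta$ takes all sufficiently large values on the image of $e$ and is persistent, a contradiction.

Finally, if $a\le b$, then $a\vee(x\wedge b)\le(a\vee x)\wedge b$, and equality in~\eqref{eq:submodular} shows that the two sides have the same rank. They are therefore equal.
\end{proof}

We recall some classical facts of projective geometry (see~\cite[Chapter~V]{Gratzer} and~\cite{FF}). The atoms of a modular lattice with a least element form a projective space. In this space, an atom lies in the span of finitely many atoms exactly when it is below their join. Being equal or lying on a line with at least three points is an equivalence relation, and its classes are irreducible subspaces. An irreducible projective space of infinite dimension is the space of one-dimensional subspaces of a vector space over a division ring. Collineations between such spaces are induced by semilinear bijections.

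\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By Lemmas~\ref{lem:finite} and~\ref{lem:modular}, it remains to exclude a diamond, that is, distinct $p_1,q_1,r_1\in\Lat$ with a common pairwise meet $o$ and a common pairwise join. Suppose that there is one. Take $p\le p_1$ covering $o$, and put $q=q_1\wedge(p\vee r_1)$ and $r=r_1\wedge(p\vee q_1)$. By modularity, $p,q,r$ are distinct covers of $o$, and $p\vee q=p\vee r$.

Let $P$ be the irreducible component containing $p$ and $q$ in the projective space of covers of $o$. The open subgroup $H=G_o\cap G_p$ acts on $P$ by collineations. The orbit $X=Hq$ is infinite, because $q\not\le p$, whereas all lines are finite by Lemma~\ref{lem:finite}. Thus $P$ is the projective space of a vector space $V$ of countably infinite dimension over a finite field. Write $q=\langle v\rangle$.

We find $w_1,w_2,\dots$ such that $v,w_1,w_2,\dots$ are linearly independent and
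\begin{equation}\label{eq:cube}
\Bigl\langle v+\sum_{i\in I}w_i\Bigr\rangle\in X\qquad\text{for every finite set $I$.}
\end{equation}
Let $W_0$ be a two-dimensional subspace containing $p$ but not $v$. Suppose that $w_1,\dots,w_n$ have been found and that $v\notin W_n=W_0+\langle w_1,\dots,w_n\rangle$. Then $q$ is not below the join of the points of $W_n$. So some $g\in H$ fixes all these points and moves $q$ outside the finite space $W_n+\langle v\rangle$. Since $\dim W_n\ge2$, we may represent $g$ by a linear map which is the identity on $W_n$. Put $w_{n+1}=gv-v$. Then $w_{n+1}\notin W_n+\langle v\rangle$, and $g(v+w)=v+w+w_{n+1}$ for all $w\in W_n$. This completes the inductive step.

Fix a basis of $V$ indexed by $\omega$, and let $\supp$ denote the set of nonzero coordinates. On $X^2$ define $\delta(x,x')=\osc(\supp x,\supp x')$. Each $e\in\Hb$ maps lines of $P$ onto lines, so it is induced by an injective semilinear map, which we also denote by $e$.

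For any $n$ and $\ell$, two of the partial sums of $ew_{n+1}+ew_{n+2}+\cdots$ agree in their first $\ell$ coordinates. Their difference is a nonzero vector that vanishes in these coordinates. Given $k\ge1$, we can therefore choose sums $u_1,\dots,u_{2k}$ of the vectors $ew_i$ over pairwise disjoint nonempty index sets so that
\[
\supp ev<\supp u_1<\dots<\supp u_{2k}.
\]
By~\eqref{eq:cube}, the points $\langle ev+u_1+u_3+\dots+u_{2k-1}\rangle$ and $\langle ev+u_2+u_4+\dots+u_{2k}\rangle$ lie in $eX$, and $\delta$ takes the value $2k$ on this pair. So $\delta$ is persistent for $H$, contrary to Observation~\ref{obs:basic} and Lemma~\ref{lem:persistent}.
\end{proof}

\begin{corollary}\label{cor:group}
An $\omega$-categorical \Fraisse{} structure that interprets an infinite group does not have finite big Ramsey degrees.
\end{corollary}
\begin{proof}
Suppose that the degrees are finite, and let the group be interpreted over $a$. Choose an element $x$ of the group with $d=\rk(x/a)$ largest, so that $d>0$. Choose $y$ in the group with $\rk(y/ax)=d$, and let $z=x\cdot y$. Then $\rk(z/a)=\rk(z/ax)=\rk(z/ay)=d$, and so $az\wedge ax=az\wedge ay=a$. Since $z\le ax\vee ay$, distributivity gives $z\le a$, a contradiction.
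\end{proof}

Corollary~\ref{cor:group} covers vector spaces over finite fields and the atomless Boolean algebra. Pseudotrees and generic $C$-relations are excluded already by Lemma~\ref{lem:finiterank}, because successive branching points on the way to a vertex give arbitrarily long ladders. Theorem~\ref{thm:rp} excludes homogeneous metric spaces with infinitely many distances and generic hypergraphs with infinitely many labels. It also excludes Hall's group, where pairs of involutions generate dihedral groups of unbounded order, and the limit of all finite lattices, where triples generate sublattices of unbounded size. The papers cited in the introduction also identify specific small substructures of infinite degree, which our general theorems do not.

\section{Stable structures}

We use standard facts on forking, canonical bases and $U$-rank from~\cite{Pillay}, together with two theorems of Lachlan. The first says that a superstable $\omega$-categorical theory is $\omega$-stable~\cite{Lachlan74}. The second says that a countable $\omega$-categorical, $\omega$-stable structure is interpretable in $(\mathbb Q,<)$ if every strictly minimal set interpretable in it with parameters is indiscernible~\cite{Lachlan87}. See also~\cite[Section~5]{BBM} for this class of structures.

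\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose that $\str K$ is interpretable in $(\mathbb Q,<)$, and let $H\le\Aut(\mathbb Q,<)$ be the stabiliser of the parameters used. By the theorem of Laver and Devlin and Observation~\ref{obs:basic}, $H$ has finite degrees. Each $\binom{\str K}{\str A}$ is a finite union of sorts for $H$, and each member of $\Hb$ induces an embedding $\str K\to\str K$. So $\str K$ has finite big Ramsey degrees.

Conversely, suppose that $\str K$ has finite big Ramsey degrees. By Theorem~\ref{thm:rp}, it is $\omega$-categorical and hence $\omega$-saturated. We prove by induction on $k$ that $U(x/a)\ge k$ implies $\rk(x/a)\ge k$ for all finite tuples $x$ and $a$.

Let $U(x/a)\ge k+1$. We may assume that there is a finite tuple $b$ extending $a$ such that the type of $x$ over $b$ forks over $a$ and $U(x/b)\ge k$. Some element $c$ of the canonical base of the strong type of $x$ over $b$ satisfies $c\not\le a$. We have $c\le b$, and $c$ is definable from finitely many terms of a Morley sequence $x_1,x_2,\dots$ in this strong type. Let $m\ge1$ be least with $c\le ax_1\dots x_m$, and put $b'=ax_1\dots x_{m-1}$. Then $(b',b'c)$ is a step for $x_m$. Moreover, $U(x_m/bb')=U(x/b)\ge k$, so $\rk(x_m/bb')\ge k$ by induction. Since $b'c\le bb'$, we get $\rk(x/a)=\rk(x_m/a)\ge k+1$.

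By Lemma~\ref{lem:finiterank}, all $U$-ranks are finite. Thus $\str K$ is superstable, and therefore $\omega$-stable.

Let $D$ be a strictly minimal set interpreted over $a$. Suppose that $x,x_1,\dots,x_n\in D$ and $x\le ax_1\dots x_n$. By Theorem~\ref{thm:dist}, $ax$ is the join of the elements $ax\wedge ax_i$, so $ax\wedge ax_i>a$ for some $i$. Then $x$ and $x_i$ are dependent over $a$, and strict minimality gives $x=x_i$. Hence distinct elements of $D$ are independent, and $D$ is indiscernible. Lachlan's second theorem now applies.
\end{proof}

\end{document}
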